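\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Iso{Isom}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\p{\mathfrak p}
\newcommand\s{\mathfrak s}
\renewcommand\k{\mathfrak k}

\begin{document}

\title{Duality of polar actions by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kollross states that the action of a reductive algebraic group of
isometries on a symmetric space of noncompact type is (hyper)polar exactly when
the dual action on a compact dual space is, and that the sections of the two
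actions are dual symmetric spaces. We give a short proof. Whether a Lie triple
system $\s$ is tangent to a section depends only on which members of a finite
list of entire functions vanish identically on $\s$. For the dual action one
obtains the same functions, restricted to $i\s$, and the identity theorem
applies. The comparison uses no isotropy groups, slice representations or
Jacobi fields.
\end{abstract}

\maketitle


\section{Introduction}
\label{Intro}

Let a Lie group act properly and isometrically on a complete Riemannian
manifold. A {\em section} is a complete connected immersed submanifold that
meets every orbit and is orthogonal to the orbits at each of its points.
Actions admitting a section are called {\em polar}, and those admitting a flat
section are called {\em hyperpolar}.

Polar actions on irreducible compact symmetric spaces are well understood, see
\cite{pth}, \cite{hyperpolar}, \cite{kl}. One would like to carry this
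knowledge over to spaces of noncompact type by Cartan duality.
D\'{\i}az-Ramos and Kollross \cite[Theorem~10]{dk} did so for actions with a
fixed point. Kollross then associated a dual action with every reductive
algebraic group of isometries, and proved that this construction preserves
polarity and hyperpolarity in both directions \cite[Theorem~5.1]{duality}. The
classification results of \cite{duality} rest on this theorem, and our purpose
is to simplify its proof.

There are simple Lie algebraic criteria for polarity at a regular point, see
\cite{hptt}, \cite{gorodski}, \cite{bdt}. They do not immediately give the
theorem, because duality is set up at a point which in general lies on a
singular orbit. The proof in \cite{duality} therefore goes through the isotropy
group of this point. It splits each Killing field into an isotropy part and a
transvection part. It treats the two parts by a lemma on Jacobi fields
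\cite[Lemma~5]{dk} and by comparing the isotropy action with its linearization.
It then deduces that the candidate for a section meets all orbits from the
equality of the two cohomogeneities, which in turn comes from the slice
theorem. One can shorten this by quoting a criterion valid at singular points,
such as \cite[Corollary~6]{dk}, cf.\ \cite[Corollary~3.2]{bd} and
\cite[Proposition~2.3]{ddk}. The work is then contained in the criterion, which
depends on the theorem of Palais and Terng that a section induces a section of
each slice representation \cite[Theorem~4.6]{pt}.

We avoid analyzing the action at the base point. We translate the tangent space
of the orbit through $\exp(v) \cdot o$ back to the base point $o$ and let $v$
become complex. Both actions are then described by a single holomorphic family
of linear maps, and both defining properties of a section are transferred by
one application of the identity theorem.

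The ingredients are classical. Translating tangent spaces of orbits to the base
point underlies the criteria in \cite{hptt} and \cite{gorodski}.
Lemma~\ref{LmMeet} combines Sard's theorem with the usual shortest geodesic
argument, cf.\ \cite[Lemma~1.1.1]{topics}. Relating two real forms through
their complexification goes back to Weyl's unitary trick. Koike has used
complexified symmetric spaces in submanifold geometry \cite{koike1} and has
studied complex hyperpolar actions with a totally geodesic orbit \cite{koike2};
for polar representations of real reductive groups see \cite{gg}. Matveev and
Nikolayevsky \cite[Theorem~2]{mn} use the substitution $v \mapsto iv$ to
transfer Killing tensors between dual spaces. What we add is the observation
that this substitution suffices to prove Kollross's theorem, once the condition
of meeting all orbits is expressed by minors of a matrix.


\section{Preliminaries}
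\label{Prelim}

Let $G/K$ be a Riemannian symmetric space with base point $o = eK$ and
canonical decomposition $\g = \k \oplus \p$. We identify its tangent space at
$o$ with $\p$ and recall three facts from \cite[Ch.~IV, \S\S3, 4, 7]{helgason}.
For $v \in \p$, the curve $\exp(tv) \cdot o$ is a geodesic, and parallel
transport along it is given by $\exp(tv)_*$. The curvature tensor at $o$ is
$R(x,y)z = -[[x,y],z]$. A subspace $\s \subseteq \p$ is the tangent space of a
totally geodesic submanifold through $o$ if and only if it is a {\em Lie triple
system}, i.e.\ $[[\s,\s],\s] \subseteq \s$.

In the latter case, the complete connected totally geodesic submanifold tangent
to $\s$ is the symmetric space $\Sigma_\s := \exp(\s) \cdot o$. It need not be
embedded, and we do not distinguish it from its coverings. Its tangent spaces
are parallel along its geodesics, so
\begin{equation}\label{EqnTangent}
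T_{\exp(v) \cdot o}\Sigma_\s = \exp(v)_*\,\s \qquad \text{for all } v \in \s.
\end{equation}

As in \cite{duality}, we use the basic fact that every section of a proper
isometric action on a complete Riemannian manifold is totally geodesic
\cite{szenthe}, \cite{pt}; a detailed proof is in \cite{ls}.
Remark~\ref{RemTG} shows that this is needed only to speak of all sections
rather than of one.


\section{Dual actions}
\label{Dual}

We recall the setting of \cite[Section~4]{duality}. Let $M = G/K$ be a
symmetric space of noncompact type, possibly reducible, where $G = \Iso(M)_0$.
Let $\g = \k \oplus \p$ be the Cartan decomposition. We write $\g(\C)$ for the
complexification of $\g$, and $W(\C)$ for the complex span of a real subspace
$W \subseteq \g(\C)$. The metric of $M$ is given by an invariant scalar product
$\beta$ on $\p$, which we extend to a complex bilinear form on $\p(\C)$.

A {\em compact dual} of $M$ is a symmetric space $M^* = G^*/K^*$, not
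necessarily simply connected, where $G^*$ and $K^*$ are compact with Lie
algebras $\g^* = \k \oplus i\p$ and $\k$. It carries the {\em dual metric},
which is the restriction of $-\beta$ to $i\p$. More generally, two symmetric
spaces are {\em dual} if the de Rham factors of their universal coverings can
be paired off so that the Euclidean factors have equal dimension and, in every
other pair, one factor is a compact dual of the other.

Since $[[ix,iy],iz] = -i[[x,y],z]$, the map $\s \mapsto i\s$ is a bijection
between the Lie triple systems in $\p$ and those in $i\p$. The same formula
shows that $x \mapsto ix$ is a linear isometry $\s \to i\s$ which reverses the
sign of the curvature tensor. Hence $\Sigma_\s \subseteq M$ and $\Sigma_{i\s}
\subseteq M^*$ are dual, and one is flat if and only if the other is. Indeed,
the curvature operators span the holonomy algebra, so the de Rham
decompositions $\s = \bigoplus \s_j$ and $i\s = \bigoplus i\s_j$ correspond.
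Corresponding nonflat factors belong to the dual Lie algebras $[\s_j,\s_j]
\oplus \s_j$ and $[\s_j,\s_j] \oplus i\s_j$.

Let $H \subseteq G$ be a connected {\em reductive algebraic subgroup}. This
means that $\ad \h(\C)$ is the Lie algebra of a reductive algebraic subgroup
$A$ of ${\rm GL}(\g(\C))$. To define a dual action, one chooses the base point
so that
\begin{equation}\label{EqnCanon}
\h = (\h \cap \k) \oplus (\h \cap \p),
\end{equation}
which is possible by \cite[Ch.~6, Theorem~3.6]{ov}. Let $H^* \subseteq G^*$ be
the connected subgroup with Lie algebra $\h^* = (\h \cap \k) \oplus i(\h \cap
\p)$. Its action on $M^*$ is said to be {\em dual} to the $H$-action on $M$. By
construction,
\begin{equation}\label{EqnSame}
\h^*(\C) = \h(\C).
\end{equation}

The preimages of $A$ under $\Ad$ in $G$ and in $G^*$ are closed subgroups with
Lie algebras $\g \cap \h(\C) = \h$ and $\g^* \cap \h(\C) = \h^*$. Their
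identity components $H$ and $H^*$ are therefore closed. Thus both actions are
proper and have closed orbits.


\section{Polar actions and duality}
\label{PolarDual}

The following statement contains \cite[Theorem~5.1]{duality}.

\begin{theorem}\label{ThMain}
Let $H$ be a connected reductive algebraic group of isometries of a symmetric
space $M$ of noncompact type. Consider a dual action of $H^*$ on a compact dual
$M^*$ with the dual metric.
\begin{enumerate}
\item[(i)] For every Lie triple system $\s \subseteq \p$, the submanifold
    $\Sigma_\s$ is a section for $H$ if and only if $\Sigma_{i\s}$ is a section
    for $H^*$.
\item[(ii)] If one of the two actions is polar, then so is the other, and every
    section for $H^*$ is a symmetric space dual to every section for $H$. If
    one of the two actions is hyperpolar, then so is the other.
\end{enumerate}
\end{theorem}

Before giving the proof, we turn the condition of meeting all orbits into a
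rank condition.

\begin{lemma}\label{LmMeet}
Let a connected Lie group $L$ act isometrically and with closed orbits on a
complete connected Riemannian manifold $N$. Let $\Sigma$ be a complete
connected totally geodesic immersed submanifold which is everywhere orthogonal
to the orbits. Then $\Sigma$ is a section if and only if
\begin{equation}\label{EqnTransv}
T_p(L \cdot p) + T_p\Sigma = T_pN \qquad \text{for some } p \in \Sigma.
\end{equation}
Any two totally geodesic sections are congruent under $L$.
\end{lemma}

\begin{proof}
If $\Sigma$ meets all orbits, then the map $L \times \Sigma \to N$, $(\ell,p)
\mapsto \ell \cdot p$, is surjective. By Sard's theorem its differential is
surjective at some point $(\ell,p)$, and by equivariance also at $(e,p)$. This
is \eqref{EqnTransv}.

Conversely, \eqref{EqnTransv} says that $T_p\Sigma$ is the whole normal space
of $L \cdot p$ at $p$. On any given orbit, choose a point $q$ closest to $p$.
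Then $d(\ell \cdot p, q) = d(p, \ell^{-1} \cdot q) \ge d(p,q)$ for all $\ell
\in L$. By the first variation formula, a shortest geodesic from $p$ to $q$
starts orthogonally to $L \cdot p$. It is thus tangent to $\Sigma$, and so $q
\in \Sigma$.

Finally, a second totally geodesic section $\Sigma'$ has a translate through
this point $p$, and the tangent space of the translate at $p$ lies in
$T_p\Sigma$. Hence $\dim \Sigma' \le \dim \Sigma$. By symmetry the dimensions
agree, so the translate is $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Let $\pi \colon \g(\C) \to \p(\C)$ be the projection along $\k(\C)$ and put
\[
V(v) := \pi\bigl(e^{-\ad v}\,\h(\C)\bigr) \qquad \text{for } v \in \p(\C).
\]
Let $v \in \s$ and $g = \exp(v)$. For $X \in \h$ we have $\exp(tX)\,g \cdot o =
g \exp(t e^{-\ad v}X) \cdot o$. So the linear isometry $g_*^{-1}$ maps the
tangent space of the $H$-orbit at $g \cdot o$ onto $\pi(e^{-\ad v}\h)$. By
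\eqref{EqnTangent}, it maps the tangent space of $\Sigma_\s$ at this point onto
$\s$. The complex spans of these two subspaces of $\p$ are $V(v)$ and $\s(\C)$.
By Lemma~\ref{LmMeet}, $\Sigma_\s$ is therefore a section for $H$ if and only
if
\begin{enumerate}
\item[(a)] $\beta(V(v), \s(\C)) = 0$ for all $v \in \s$, and
\item[(b)] $V(v) + \s(\C) = \p(\C)$ for some $v \in \s$.
\end{enumerate}
The same computation applies to $M^*$, with $\h$, $\p$, $\s$, $\beta$ replaced
by $\h^*$, $i\p$, $i\s$, $-\beta$. In view of \eqref{EqnSame}, none of the
complex spans changes. Thus $\Sigma_{i\s}$ is a section for $H^*$ if and only
if (a) and (b) hold with $v$ ranging over $i\s$ instead of $\s$.

Choose bases $(X_j)$ of $\h$ and $(w_k)$ of $\s$, and identify $\p(\C)$ with
$\C^n$. Condition (a) says that all the functions
\[
v \longmapsto \beta\bigl(\pi(e^{-\ad v}X_j), w_k\bigr)
\]
vanish identically on $\s$. Condition (b) says that some $n \times n$ minor of
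the matrix with columns $\pi(e^{-\ad v}X_j)$ and $w_k$ does not vanish
identically on $\s$. These functions and minors are entire functions of $v \in
\s(\C)$. An entire function on $\s(\C)$ vanishes on $\s$ if and only if it
vanishes on $i\s$, since either condition means that its Taylor series at $0$
is zero. This proves (i).

Every section of either action has a translate through the base point, and this
translate is of the form $\Sigma_\s$ or $\Sigma_{i\s}$, respectively. By
Section~\ref{Dual}, these two spaces are dual, and they are simultaneously
flat. Since all sections of one action are congruent, (ii) follows from (i).
\end{proof}

\begin{example}\label{ExplPlane}
Let $M$ be the hyperbolic plane of curvature $-1$ and let $M^*$ be the unit
sphere. Take an orthonormal basis $x,y$ of $\p$, so that $(\ad x)^2y = y$, and
let $\s = \R x$. For the group of transvections with $\h = \R y$ we find
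\[
\pi(e^{-z \ad x}y) = \cosh(z)\,y, \qquad z \in \C.
\]
Hence (a) holds, and the only minor is $\pm\cosh z$. It has no real zeros, as
$H$ acts freely on $M$. Its imaginary zeros correspond to the two fixed points
of the rotation group $H^*$. So the equation in (b) may hold at $v$ and fail at
$iv$. Only the existence of a solution is preserved, and this is all that
Lemma~\ref{LmMeet} requires.
\end{example}

\begin{remark}\label{RemTG}
The existence of a totally geodesic section for a polar action on $M$ or $M^*$
can be seen directly. We use the notation for $M$; the argument for $M^*$ is
the same. Let $\Sigma$ be any section. Sard's theorem gives a point $p$
satisfying \eqref{EqnTransv}, as before. The characterization of sections by
(a) and (b) does not use \eqref{EqnCanon}, so we may conjugate $H$ and assume
$p = o$.

Near $o$, the Killing fields $X$ induced by $H$ span the normal spaces of
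$\Sigma$. The second fundamental form $\alpha$ of $\Sigma$ satisfies $\langle
\alpha(w,w), X \rangle = -\langle w, \nabla_wX \rangle = 0$, so it vanishes
near $o$. Therefore $\s = T_o\Sigma$ is a Lie triple system, and $\Sigma$
agrees with $\Sigma_\s$ near $o$. Now (b) holds at $v = 0$, and (a) holds for
small $v \in \s$, hence for all $v \in \s$ by analyticity. Thus $\Sigma_\s$ is
a totally geodesic section, and it is flat if $\Sigma$ is.

Consequently, the equivalence of polarity, the equivalence of hyperpolarity and
the existence of a pair of dual sections do not depend on the fact quoted at
the end of Section~\ref{Prelim}.
\end{remark}


\section{Conclusion}
\label{Conclusion}

The proof uses only two properties of the dual actions: their orbits are
closed, and their Lie algebras have the same complexification. The comparison
of totally geodesic orbits, isotropy groups, slice representations and
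cohomogeneities in \cite[Theorem~4.1]{duality} is not needed. In fact, the
equality of the cohomogeneities follows from the same argument, whether or not
the actions are polar. The maximal orbit dimensions are the maxima of $\dim
V(v)$ over $\p$ and over $i\p$, and these agree by the identity theorem applied
to minors.


\end{document}
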